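# Euler circuits and the 1/N expansion of the melonic–planar tensor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Delepouve and Rivasseau proved that the rank-four quartic tensor model with maximally enhanced necklace interactions has a 1/N expansion, and they described its dominant graphs. We obtain both results by comparing each colour with one Euler circuit of the Feynman graph. The bound needs no intermediate field and no topology, and it is sharp for cumulants of every order. Its equality case gives the dominant graphs. We also deduce the factorization theorem for trees of necklaces.

## 1. The theorem

### The model

The model of [1] has a complex tensor $T$ with four indices, called *colours*, each ranging from $1$ to $N$. The propagator carries a factor $N^{-3}$. There are four quartic melonic interactions, weighted by $N^3$, and three quartic necklace interactions, weighted by $N^4$.

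Draw a Feynman graph $G$ in the ordinary way. Interactions are *nodes*, and propagators are *arcs* directed from $T$ to $\bar T$. Each node has two inputs and two outputs. A graph for the $2k$-point cumulant is connected and has $k$ incoming and $k$ outgoing legs. Vacuum graphs have $k=0$. We allow a circle or a line without nodes.

At a node there are exactly two ways to match inputs with outputs. Call them *transitions*. Each colour follows one transition. The colours split as $3+1$ at a melonic node and as $2+2$ at a necklace node. Let $w(v)$ be the size of the larger class at $v$:

$$w(v)=3\ \text{ (melonic)},\qquad w(v)=2\ \text{ (necklace)}.$$

A *routing* is a choice of transition at every node. It decomposes the arcs, legs included, into *trails*. Exactly $k$ trails are open. The others are closed, and we call them *circuits*.

Each colour $c$ defines a routing $R_c$. Its circuits are the closed faces of colour $c$, and $F_c$ denotes their number. The amplitude of $G$ is proportional to $N^{-3k-\Omega(G)}$, where

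$$\Omega(G)=\sum_v w(v)-\sum_{c=1}^4F_c .$$

This is the exponent $\Omega$ of [1].

The dominant graphs are described in [1] through the *intermediate-field map* $M$ of $G$, defined as follows.

- The *type* $C(v)$ is the lone colour at a melonic node. At a necklace node it is the class containing colour 1, written $12$, $13$ or $14$. Thus $w(v)=4-|C(v)|$.
- Let $R_0$ be the routing that follows, at each node $v$, the colours outside $C(v)$.
- The vertices of $M$ are the trails of $R_0$, the open trails being the ciliated vertices. Each node of $G$ is an edge of $M$, joining the trails that pass through it. Edges are ordered around a vertex as its trail meets them.

**Main Theorem.** *Let $G$ be connected, with $k$ incoming and $k$ outgoing legs.*

**(A)** *If $k=0$, then $\Omega(G)\ge-4$. If $k\ge1$, then $\Omega(G)\ge 2k-2$.*

**(B)** *For $k=0$ or $k=1$, equality holds if and only if $M$ is planar and each cycle of $M$ consists of edges of a single type $12$, $13$ or $14$. In particular, equality holds when $M$ is a tree.*

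Cycles include loops and pairs of parallel edges.

### Previous proofs

Theorem 1 of [1] is the existence of the 1/N expansion. It gives the lower bounds $-4$, $0$ and $2$ for $k=0$, $k=1$ and $k\ge2$, with equality for vacuum and two-point trees. Its proof passes to $M$, deletes edges down to a spanning tree, evaluates trees by induction, and then examines the cilia.

The dominant maps are found in [1] through a further lemma, three propositions and Theorem 2. The conditions are shown to be necessary in general, and sufficient when only one necklace type is present.

The shortest later proof I know is due to Bonzom, Lionni and Rivasseau [2], in the form given by Bonzom [3, §8.1]. It also passes to $M$, and applies Euler's formula to the four submaps $M_c$ formed by the edges whose type contains $c$. For vacuum maps this gives

$$\Omega+4=4L(M)-2\sum_cL(M_c)+2\sum_c g(M_c),$$

where $L$ is the circuit rank and $g$ the genus. Nonnegativity of the genus and inequalities between circuit ranks then give the bound and the full classification. Higher cumulants require an additional argument. Arbitrary rank is treated in [4, 5].

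### What is new

The contribution is the proof. Part (A) is proved on the Feynman graph itself, from one observation about trails. It uses no bijection with maps, no submaps, no genus, no circuit ranks and no separate evaluation of trees. It covers all cumulants, and replaces the bound $2$ of [1] by the sharp bound $2k-2$. Part (B) is the equality case of the same inequality.

The tools are classical, and we prove what we use. Changing transitions in Euler circuits goes back at least to Kotzig [6]. Lemma 2 is the simplest case of a formula of Cohn and Lempel [7]. That one local move creates at most one face is also used in [1].

Sections 2 and 3 contain the whole proof of the Main Theorem. Section 4 and the appendix are supplements on the two remaining theorems of [1].

## 2. Proof of (A)

To *switch* a routing at a node is to replace its transition there by the other one. A routing passes through each node twice.

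**Lemma 1.** *A switch increases the number of circuits by at most one. It does so only if both passages through the node lie on the same trail.*

*Proof.* If they lie on the same trail, the portion between them is cut off as a new circuit. If they lie on two open trails, these exchange their tails. If they lie on two different trails of which at least one is a circuit, the two merge. ∎

Choose a routing $R$ with as few circuits as possible. No circuit of $R$ meets another trail, since a switch would merge them. As $G$ is connected, $R$ is a single circuit (an Euler circuit) if $k=0$, and has no circuit if $k\ge1$.

Let $S(v)$ be the set of colours that disagree with $R$ at $v$. It is one of the two colour classes at $v$, so $|S(v)|\le w(v)$. We obtain $R_c$ from $R$ by switching the nodes in

$$X_c=\{v: c\in S(v)\}.$$

**The case $k=0$.** Lemma 1 gives $F_c\le1+|X_c|$. Summing over the colours,

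$$\sum_cF_c\ \le\ 4+\sum_v|S(v)|\ \le\ 4+\sum_vw(v). \tag{1}$$

That is, $\Omega\ge-4$.

**The case $k\ge1$.** By connectedness, there is a set $K$ of $k-1$ nodes that links the $k$ trails of $R$ into a tree. In passing from $R$ to $R_c$, make the switches that lie in $K$ first.

These switches create no circuit. Indeed, removing $v\in K$ from the tree splits the trails into two groups. The two passages through $v$ lie in different groups, and switches at the other nodes of $K$ never mix the groups.

Lemma 1 therefore gives $F_c\le|X_c\setminus K|$. Summing over the colours gives $\sum_cF_c\le\sum_{v\notin K}w(v)$, so

$$\Omega\ \ge\ \sum_{v\in K}w(v)\ \ge\ 2(k-1).\qquad∎$$

The bound is attained for every $k\ge1$ by $k$ lines linked into a tree by $k-1$ necklace nodes.

## 3. Proof of (B)

Joining the legs of a two-point graph closes exactly one face of each colour. This lowers $\Omega$ by 4 and only erases the cilium of $M$. We may therefore assume $k=0$, and determine when (1) is an equality.

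Let $R$ be any Euler circuit. Say that nodes $u$ and $v$ *cross* if $R$ visits them in the cyclic order $u,v,u,v$.

**Lemma 2.** *Switching $R$ at a set $X$ of nodes gives $1+|X|$ circuits if and only if no two nodes of $X$ cross.*

*Proof.* The order of the switches does not matter. If $u,v\in X$ cross, switch them first. The first switch splits the circuit and the second rejoins it, so we end with at most $|X|-1$ circuits.

If no two nodes of $X$ cross, each switch splits a circuit. Every remaining node of $X$ still has both passages on one circuit, and no crossing appears. So all $|X|$ switches add a circuit. ∎

Apply Lemma 2 to each $X_c$. By (1), $\Omega=-4$ holds if and only if

- **(a)** $|S(v)|=w(v)$ for every node $v$, and
- **(b)** $S(u)\cap S(v)=\varnothing$ whenever $u$ and $v$ cross.

This already classifies the dominant graphs. It remains to translate (a) and (b) into the language of maps.

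Switch $R_0$ at a set $Y$ of edges of $M$. The resulting trails run along the edges in $Y$ and go past all other edges. They are thus the face boundaries of the spanning submap with edge set $Y$. In particular, the contour of any spanning tree $\mathcal T$ is an Euler circuit of $G$. Take it as $R$. Then

$$S(e)=\begin{cases}\{1,2,3,4\}\setminus C(e),& e\in\mathcal T,\\ C(e),& e\notin\mathcal T.\end{cases}$$

So (a) says that every edge outside $\mathcal T$ has type $12$, $13$ or $14$. Assume this, and consider (b) for each kind of pair.

1. *Two tree edges* never cross.

2. *Two non-tree edges* both have colour 1 in their sets $S$, so (b) says that they do not cross. Switching all non-tree edges gives the faces of $M$. By Lemma 2, the condition says that $M$ has $1+(E-V+1)$ faces, where $E$ and $V$ count its edges and vertices. That is, $M$ is planar.

3. *A tree edge $f$ and a non-tree edge $e$.* Between its two passages along $f$, the contour visits exactly one component of $\mathcal T-f$. So $f$ crosses $e$ exactly when $f$ lies on the unique cycle of $\mathcal T+e$. In that case (b) says $C(e)\subseteq C(f)$, which means $C(f)=C(e)$.

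Hence $\Omega=-4$ if and only if $M$ is planar and, for every $e\notin\mathcal T$, the cycle of $\mathcal T+e$ has a single type $12$, $13$ or $14$. The tree $\mathcal T$ was arbitrary, and every cycle of $M$ arises in this way from some spanning tree. This proves (B). ∎

**The statements of [1].** Theorem 1 of [1] is contained in the Main Theorem. Propositions 1–3 of [1] are immediate from (B): in a dominant map, monocoloured edges are bridges, all submaps are planar, and no cycle mixes types.

If $12$ is the only necklace type, the cycle condition says exactly that all monocoloured edges are bridges. They then link the components of type $12$ into a tree, and $M$ is planar exactly when these components are. This is Theorem 2 of [1].

## 4. Supplement: factorization for trees of necklaces

Theorem 3 of [1] follows from the vacuum bound alone, without the classification. We use two known ideas. One is to build an interaction as a tree of quartic nodes [5]. The other is to split an observable by exchanging two edges, as is done for melonic observables in [8, 9].

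An invariant $B_L$ of degree $p$ in $T$ is described by a *bubble* $L$. This has $p$ inputs, $p$ outputs, and for each colour a matching of inputs with outputs.

In the *necklace* of size $p$ and type $1j$, colours $1$ and $j$ send input $a$ to output $a$. The other two colours send it to output $a+1 \pmod p$. To *join* two bubbles, choose an edge of the same colour in each and exchange their outputs.

A *tree of necklaces* $L$ is obtained by successively joining necklaces $L_1,\dots,L_n$, of sizes $p_1,\dots,p_n$. Put

$$\omega(L)=3-n+\sum_ip_i .$$

Take the interaction to be a finite sum $\sum_L t_LN^{\omega(L)}B_L$ over trees of necklaces, and set

$$m(L)=N^{\omega(L)-4}\langle B_L\rangle .$$

As in [1], expectations are formal power series in the couplings $t_L$. Estimates as $N\to\infty$ are coefficientwise.

**Theorem C.** *We have $m(L)=O(1)$ and $m(L)=\prod_{i=1}^n m(L_i)+O(N^{-2})$.*

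Theorem 3 of [1] is the limit of this identity when all necklaces have type $12$. Here the types may be mixed, in both the observable and the action.

*Proof.* We first show that a connected vacuum graph of this model carries at most $N^4$. Charge each propagator to the bubble it enters. A bubble $L$ then contributes $N^{-w(L)}$, where

$$w(L)=3\sum_ip_i-\omega(L)=2\sum_i(p_i-1)+3(n-1).$$

A $p$-cycle is a product of $p-1$ transpositions. So a necklace of size $p$ routes the colours exactly as $p$ parallel wires linked by $p-1$ successive necklace nodes. A join is realized by feeding the two outputs concerned into one melonic node.

The resulting network is connected, has no directed cycle, and has total weight $w(L)$. Substituting it for each bubble gives a connected quartic graph with the same faces and the same power of $N$. By (A), that power is at most $N^4$. In particular $m(L)=O(1)$.

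Now let $L$ be a join of $L'$ and $L''$. The two series

$$m(L)\qquad\text{and}\qquad N^{\omega(L')+\omega(L'')-8}\,\langle B_{L'}B_{L''}\rangle$$

are sums over the same Wick pairings, namely those in which every interaction is connected to the observable. For one pairing, let $G$ and $G'$ be the two graphs, and let $N^s$ and $N^{s'}$ be their powers of $N$ in the two series.

We have $\omega(L)=\omega(L')+\omega(L'')-3$. Exchanging two outputs of one colour either splits a face or merges two. Hence $s=s'+1\pm1$.

- If $G'$ is disconnected, the exchange merges two faces, so $s=s'$. These pairings sum to $m(L')m(L'')$.
- If $G'$ is connected, then $s'\le4-8$, so $s\le-2$.

Thus $m(L)=m(L')m(L'')+O(N^{-2})$, and induction on $n$ finishes the proof. ∎

## Appendix: analyticity

Theorem 4 of [1] is an independent analytic result on the quartic model. We keep its framework, the loop vertex expansion [10], and replace its iterated Cauchy–Schwarz argument by the single inequality (2).

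**Theorem D.** *Let the seven couplings be $\lambda_C=a_C\lambda$, with $0\le a_C\le1$ and $\lambda=|\lambda|e^{i\phi}$, $|\phi|<\pi$. The two-point function extends analytically from small $\lambda>0$ to the cardioid $|\lambda|<\frac1{56}\cos^2\frac\phi2$, for every $N$.*

We use the forest formula [11, 12]. Let $X$ be a centred Gaussian vector, and let $f_0,\dots,f_n$ be smooth with polynomially bounded derivatives. Then

$$\mathbb E\prod_i f_i(X)=\sum_{\text{forests }\Phi\text{ on }\{0,\dots,n\}}\mathbb E_\Phi\Big[\prod_{ij\in\Phi}(\partial_i\cdot\partial_j)\prod_if_i(X_i)\Big].$$

The dot contracts gradients with the covariance of $X$. To define $\mathbb E_\Phi$, give the edges of $\Phi$ independent uniform weights in $[0,1]$. The $X_i$ are then jointly Gaussian copies of $X$. The correlation of two distinct copies is the least weight on the path between them, or $0$ if there is no path.

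*Proof of Theorem D.* Rescale $T$ to have unit covariance, so that the interaction is $\sum_C\lambda_CN^{|C|-4}B_C$. Put

$$X=\sum_C\big(2a_CN^{|C|-4}\big)^{1/2}\,\sigma_C\otimes1 .$$

Here the $\sigma_C$ are independent Gaussian Hermitian matrices acting on the colours in $C$, with $\mathbb E\,\sigma_{ab}\sigma_{cd}=\delta_{ad}\delta_{bc}$. For any matrix $Y$,

$$\eta(Y):=\mathbb E[X\operatorname{Tr}(XY)]=\sum_C2a_C\,\big(N^{|C|-4}\operatorname{Tr}_{\bar C}Y\big)\otimes1,$$

where $\bar C$ is the complement of $C$. A normalized partial trace is an average of diagonal blocks. So, in operator norm,

$$\|\eta(Y)\|\le14\,\|Y\|. \tag{2}$$

For $\lambda>0$, the Boltzmann factor of the interaction is $\mathbb E\,e^{-i\sqrt\lambda\,T^*XT}$. Integrating out $T$ gives

$$\langle TT^*\rangle=\frac{\mathbb E[Qe^U]}{\mathbb E[e^U]},\qquad Q=(1+i\sqrt\lambda X)^{-1},\quad U=\operatorname{Tr}\log Q .$$

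Since $|U|\le\sqrt\lambda\operatorname{Tr}|X|$, we may expand $e^U$ under the expectation. Apply the forest formula to $QU^n$, with $f_0=Q$, and resum the trees that do not contain $0$. This gives

$$\frac{\mathbb E[QU^n]}{n!}=\sum_{r=0}^n b_r\,\frac{\mathbb E[U^{n-r}]}{(n-r)!},$$

where $r!\,b_r$ is the sum of the terms indexed by trees on $\{0,\dots,r\}$. Hence $\langle TT^*\rangle=\sum_rb_r$ whenever this series converges absolutely.

We have $dU=-i\sqrt\lambda\operatorname{Tr}(Q\,dX)$ and $dQ=-i\sqrt\lambda\,Q\,dX\,Q$. Differentiation thus sums over the orders of the children of each vertex, and

$$b_r=(-\lambda)^r\sum_{\tau}\mathbb E_\tau[Y_{\rm root}],\qquad Y_v=Q_v\,\eta(Y_{v_1})\,Q_v\cdots\eta(Y_{v_d})\,Q_v .$$

Here $\tau$ runs over the at most $4^r$ rooted plane trees with $r$ edges, $v_1,\dots,v_d$ are the children of $v$, and $Q_v=Q(X_v)$.

For complex $\lambda$ we have $\|Q_v\|\le1/\cos\frac\phi2$, because $X_v$ is Hermitian. So $b_r$ is analytic, and (2) gives

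$$\|b_r\|\le(56|\lambda|)^r\big(\cos\tfrac\phi2\big)^{-2r-1}.$$

The series converges uniformly on compact subsets of the cardioid, and uniformly in $N$. ∎

**Remark.** The statement in [1] allows the couplings to have independent phases. Read literally, it fails at $N=1$. There the two-point function is $1+2\Lambda Z'(\Lambda)/Z(\Lambda)$, where $\Lambda=\sum_C\lambda_C$ and $Z(\Lambda)=\int_0^\infty e^{-x-\Lambda x^2}dx$. Small couplings with phases $\pm\pi/2$ can have $\Lambda=0$. Analyticity at such a point would make $Z$ analytic at $0$, whereas its Taylor coefficients are $(-1)^n(2n)!/n!$. Theorem D treats a common phase, the case in which the resolvent bound used in [1] holds.

## References

1. V. Bonzom, T. Delepouve, V. Rivasseau, *Enhancing non-melonic triangulations: A tensor model mixing melonic and planar maps*, Nucl. Phys. B 895 (2015) 161–191. arXiv:1502.01365.
2. V. Bonzom, L. Lionni, V. Rivasseau, *Colored triangulations of arbitrary dimensions are stuffed Walsh maps*, Electron. J. Combin. 24(1) (2017) P1.56. arXiv:1508.03805.
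3. V. Bonzom, *Large N limits in tensor models: Towards more universality classes of colored triangulations in dimension d ≥ 2*, SIGMA 12 (2016) 073. arXiv:1603.03570.
4. T. Delepouve, *Quartic Tensor Models*, PhD thesis, Université Paris-Saclay (2017). arXiv:1706.07714.
5. V. Bonzom, *Tensor models with generalized melonic interactions* (2019). arXiv:1905.01903.
6. A. Kotzig, *Eulerian lines in finite 4-valent graphs and their transformations*, in Theory of Graphs (Tihany, 1966), Academic Press (1968) 219–230.
7. M. Cohn, A. Lempel, *Cycle decomposition by disjoint transpositions*, J. Combin. Theory Ser. A 13 (1972) 83–89.
8. C. I. Pérez-Sánchez, *Redundant moments of non-melonic random tensor models: simplifying the tensor bootstrap* (2026). arXiv:2607.28518.
9. B. Smith, *Radially reducing random tensors for non-melonic cumulants and melonic factorization* (2026). arXiv:2611.39278.
10. V. Rivasseau, *Constructive matrix theory*, JHEP 09 (2007) 008.
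11. D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. 48 (1987) 19–49.
12. A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Physics 446, Springer (1995). arXiv:hep-th/9409094.
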